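\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The many-body Maxwell-Pauli system]{Global well-posedness of the IVP for the many-body Maxwell-Pauli system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the initial-value problem for $N$ nonrelativistic electrons with spin, interacting with static nuclei and with their own classical electromagnetic field. We prove that it is globally well-posed for data of any size in $H^2\times H^2\times H^1$, with polynomial growth of the norm, whenever the fine structure constant lies below the critical value for energetic stability. For an arbitrary coupling, a solution can break down only if its magnetic energy becomes unbounded. We also obtain global well-posedness for the many-body Maxwell-Schr\"odinger system. The proofs combine Strichartz estimates on frequency-dependent time intervals with energy estimates.
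\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The Maxwell-Schr\"odinger system
\begin{equation}\label{ms}
\begin{cases}
i\psi_t=(p+A)^2\psi+(|x|^{-1}\ast|\psi|^2)\psi, \qquad x\in\R^3,\;t\in\R,\\
A_{tt}-\Delta A=-8\pi\,\PP\re\big(\overline\psi\,(p+A)\psi\big),\qquad \dive A=0,
\end{cases}
\end{equation}
describes one spinless charged quantum particle coupled to the classical electromagnetic field that it generates. Here $p=-i\nabla$ and $\PP$ is the projection onto divergence-free vector fields. Ordinary matter, however, contains many electrons, and each of them carries a spin which interacts with the magnetic field.

This paper deals with the system that accounts for both effects. Its initial-value problem (IVP) is
\begin{equation}\label{mp}
\begin{cases}
i\psi_t=H(A)\psi,\\
A_{tt}-\alpha^{-2}\Delta A=-4\pi\,\PP J(\psi,A),\qquad \dive A=0,\\
(\psi,A,A_t)|_{t=0}=(\psi_0,A_0,A_1),
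\end{cases}
\end{equation}
where $\psi(t):\R^{3N}\to\C^d$, $A(t):\R^3\to\R^3$, and $\alpha>0$ is the fine structure constant. With $B=\curl A$ and $p_j=-i\nabla_{x_j}$, the Hamiltonian and the current are
\begin{align}
H(A)&=\sum_{j=1}^N\Big(\kappa_j\big(p_j+q_jA(x_j)\big)^2+S_j\cdot B(x_j)\Big)+V,\label{defH}\\
J(\psi,A)&=\sum_{j=1}^N\Big(2\kappa_jq_j\re\big(\psi,(p_j+q_jA(x_j))\psi\big)_j+\curl\,(\psi,S_j\psi)_j\Big).\label{defJ}
\end{align}
The function $(f,g)_j$ on $\R^3$ is obtained by integrating $\overline f\cdot g$ in all variables except $x_j$. We assume that $\kappa_j>0$, that $q_j\in\R$, that $S_j$ is a triple of Hermitian $d\times d$ matrices, and that $V$ is a real function on $\R^{3N}$ such that
\begin{equation}\label{hardy}
\|V\psi\|_{L^2}\leq c\|\psi\|_{H^1}.
\end{equation}
By Hardy's inequality, \eqref{hardy} holds for any finite linear combination of Coulomb potentials.

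If all $S_j$ vanish, \eqref{mp} is the \emph{many-body Maxwell-Schr\"odinger system}. The case of main interest is the \emph{many-body Maxwell-Pauli system}, in which $d=2^N$, $\kappa_j=q_j=1$, and $S_j=\sigma_j$ is the triple of Pauli matrices of the $j$-th electron. In this case
\begin{equation}\label{pauli}
H(A)=\sum_{j=1}^N\big[\sigma_j\cdot(p_j+A(x_j))\big]^2+\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j=1}^N\sum_{k=1}^K\frac{Z_k}{|x_j-r_k|},
\end{equation}
where $K\geq0$ nuclei of charges $Z_k>0$ sit at distinct points $r_k$, and $\psi$ is antisymmetric under the exchange of two electrons.

The question we address is whether \eqref{mp} has unique global solutions which keep the regularity of the data and depend continuously on them. The domain of $H(A)$ is $H^2$, so we work with $u=(\psi,A,A_t)$ in the space
$$
\X=H^2(\R^{3N};\C^d)\times H^2_{\rm df}\times H^1_{\rm df},
$$
where $H^s_{\rm df}$ consists of the real divergence-free vector fields in $H^s(\R^3)$. The conserved quantities are $\|\psi\|_{L^2}$ and the energy
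\begin{equation}\label{energy}
E=(\psi,H(A)\psi)_{L^2}+\frac1{8\pi}\Big(\|A_t\|_{L^2}^2+\alpha^{-2}\|B\|_{L^2}^2\Big),
\end{equation}
which lies one derivative below $\X$.

We first describe what is known for \eqref{ms}. Smooth local solutions were constructed by Nakamitsu and Tsutsumi \cite{NT}, and global weak solutions by Guo, Nakamitsu, and Strauss \cite{GNS}. Nakamura and Wada lowered the regularity in the local theory \cite{NW1} and then proved global well-posedness \cite{NW2}. The energy space was reached by Bejenaru and Tataru \cite{BT}. The last two works contain the following result.
\vskip.2cm

\noindent{\bf Theorem A.} {\em The IVP for \eqref{ms} is globally well-posed in $H^2\times H^2_{\rm df}\times H^1_{\rm df}$ and in $H^1\times H^1_{\rm df}\times H^0_{\rm df}$.}
\vskip.2cm

Much less is known for \eqref{mp}. Without spin, Petersen \cite{Pe} proved the existence of a unique local solution for data in $H^2\times H^{3/2}_{\rm df}\times H^{1/2}_{\rm df}$. With spin, the energy need not be bounded from below. For the Hamiltonian \eqref{pauli}, define
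\begin{equation}\label{alphac}
\alpha_c=\sup\Big\{\beta>0:\ \inf_{\psi,A}\Big[(\psi,H(A)\psi)_{L^2}+\frac{\|\curl A\|_{L^2}^2}{8\pi\beta^2}\Big]>-\infty\Big\},
\end{equation}
where the infimum runs over $A\in H^1_{\rm df}$ and antisymmetric $\psi\in H^2$ with $\|\psi\|_{L^2}=1$. Clearly $\alpha_c=\infty$ if there are no nuclei. On the other hand, Fr\"ohlich, Lieb, and Loss \cite{FLL} and Loss and Yau \cite{LY} showed that $\alpha_c<\infty$ already for a one-electron atom. Lieb, Loss, and Solovej \cite{LLS} proved that, for all $N$ and $K$, the infimum in \eqref{alphac} is finite if $\beta\leq0.06$ and $\beta^2\max_kZ_k\leq0.041$.

Kieffer \cite{Ki} began the study of the relation between this energetic stability and the well-posedness of the dynamics. He obtained the following theorem by a compactness method.
\vskip.2cm

\noindent{\bf Theorem B.} {\em Let $\alpha$ and the nuclear charges be small enough to ensure energetic stability. Then the many-body Maxwell-Pauli system has a global finite-energy weak solution for all data in $H^1\times H^1_{\rm df}\times H^0_{\rm df}$ with $\psi_0$ antisymmetric and normalized.}
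\vskip.2cm

Theorem B gives no uniqueness, no persistence of regularity, and no continuous dependence, even for smooth data. To the best of our knowledge, global well-posedness for large data has remained open for the Maxwell-Pauli system for every $N\geq1$, and for the Maxwell-Schr\"odinger system for every $N\geq2$. We settle both problems in $\X$. The first theorem places no restriction on the parameters.

\begin{theorem}\label{th1}
For every $u_0=(\psi_0,A_0,A_1)\in\X$, the IVP \eqref{mp} has a unique maximal solution $u\in C((T_-,T_+);\X)$. It conserves $\|\psi\|_{L^2}$ and $E$. For each compact interval $I\subset(T_-,T_+)$, the data-solution map is continuous from a neighborhood of $u_0$ in $\X$ to $C(I;\X)$. Moreover,
$$
T_+<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow T_+}\|B(t)\|_{L^2}=\infty,
$$
and the same holds at $T_-$.
\end{theorem}

\begin{theorem}\label{th2}
Let $u_0\in\X$ with $\|\psi_0\|_{L^2}=1$. Assume one of the following.
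\begin{itemize}
\item[(i)] $H(A)$ is the Pauli Hamiltonian \eqref{pauli}, $\psi_0$ is antisymmetric, and $\alpha<\alpha_c$.
\item[(ii)] $S_j=0$ for all $j$, while $\alpha$, $\kappa_j$, and $q_j$ are arbitrary.
\item[(iii)] $\kappa_j=1$ whenever $S_j\neq0$, and $\max\{\alpha,\ \alpha\|\curl A_0\|_{L^2},\ \alpha^4E\}\leq\varepsilon$. Here $\varepsilon>0$ is a constant which depends neither on $\alpha$ nor on the data.
\end{itemize}
Then the solution of \eqref{mp} is global, and
\begin{equation}\label{growth}
\|u(t)\|_{\X}\leq C\big(\|u_0\|_{\X}+(1+|t|)^9\big),\qquad t\in\R.
\end{equation}
The constant $C$ depends only on the parameters of the system and on an upper bound for $\|\psi_0\|_{H^1}+\|\nabla A_0\|_{L^2}+\|A_1\|_{L^2}$.
\end{theorem}

By the result of \cite{LLS} quoted above, part (i) applies with the physical value $\alpha=1/137$ to any number of electrons and nuclei, as long as $Z_k\leq769$.

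Our starting point is the method that Cunha and Pastor \cite{CP} used for the Benjamin-Ono-Zakharov-Kuznetsov equation, and which Koch and Tzvetkov \cite{KT} introduced for the Benjamin-Ono equation. At frequency $\lambda$, a first order term is a perturbation on time intervals of length $\lambda^{-1}$. Adding the Strichartz estimates over these intervals controls the quantity that governs the energy estimates. Kenig and Koenig \cite{KK} treated the length of the intervals as a free parameter. Burq, G\'erard, and Tzvetkov \cite{BGT} combined such estimates with the logarithmic argument of Brezis and Gallouet \cite{BG}, and the method was first applied to \eqref{ms} in \cite{NW2}. From \cite{NW1,NW2} we also borrow the use of $H(A)\psi$ to measure the $H^2$ norm, and of $L^2\times H^{1/2}\times H^{-1/2}$ to measure differences.

The spin creates two difficulties. The term $S_j\cdot B$ puts a derivative on $A$, and the curl of the spin current contains second derivatives of $\psi$, unlike that of the orbital current. Three observations allow us to handle them.

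First, let $L$ be the logarithm of the norm of the solution in $\X$. We use intervals whose length is a small multiple of $(L\lambda)^{-1}$, together with the logarithmic endpoint estimate for the wave equation of Joly, M\'etivier, and Rauch \cite{JMR}. The two estimates close, and they show that the time averages of the suprema of $|A|$ and $(\psi,\psi)_j^{1/2}$ are $O(L)$. This suffices for global existence.

Second, when the particles with spin have equal masses, the two worst spin terms in the energy estimate cancel exactly. This gives \eqref{growth}.

Third, the spin terms lose half a derivative in the estimate for differences. We recover it by an integration by parts in time, in the spirit of the normal forms of Shatah \cite{Sh}.

\begin{remark}
Part (iii) of Theorem \ref{th2} does not require the energy to be bounded from below. It allows an anomalous magnetic moment, that is, $S_j=(g/2)\sigma_j$ with $g>2$. In part (ii) we ask for half a derivative more on the field than the local theorem of \cite{Pe}. We do not prove uniqueness in the class of finite-energy weak solutions, and we do not decide whether blow-up occurs when $\alpha\geq\alpha_c$.
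\end{remark}

The paper is organized as follows. Section \ref{Notation} fixes the notation and contains the Strichartz, energy, and trilinear estimates. Theorem \ref{th1} is proved in Section \ref{proofth1}, and Theorem \ref{th2} in Section \ref{proofth2}. Theorems A and B are not used in the proofs.

\section{Notation and Preliminary Results}\label{Notation}

The letter $c$ stands for a positive constant which may depend on the parameters of \eqref{mp}; further dependence is shown by a subscript or stated in the text. We write $a\sim b$ if $c^{-1}b\leq a\leq cb$. The $L^r$ norm is $\|\cdot\|_r$, the $L^2$ norm is $\|\cdot\|$, and $(\cdot,\cdot)$ is the $L^2$ scalar product, antilinear in the first entry. For an interval $I$ we abbreviate $L^p(I;Y)$ to $L^p_IY$, and to $L^p_TY$ if $I=[0,T]$. For $A\in H^1_{\rm df}$ we have $\|\curl A\|=\|\nabla A\|$ and $\|A\|_6\leq c\|\nabla A\|$. No argument below depends on the direction of time, so we only discuss $t\geq0$.

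For functions on $\R^{3N}$ and $2\leq r\leq\infty$ we use the mixed norms
$$
\|f\|_{\LL^r}=\max_{1\leq j\leq N}\big\|(f,f)_j^{1/2}\big\|_{L^r(\R^3)}.
$$
If $1/p+1/r=1/2$, H\"older's inequality gives
\begin{equation}\label{holder}
\|a(x_j)f\|\leq\|a\|_p\|f\|_{\LL^r},\qquad \|(f,g)_j\|\leq\|f\|_{\LL^p}\|g\|_{\LL^r}.
\end{equation}
By Minkowski's inequality, the norm only increases if the $L^r$ norm in $x_j$ is taken before the $L^2$ norm in the other variables. The Sobolev inequalities in $\R^3$ therefore imply
\begin{equation}\label{sobolev}
\|f\|_{\LL^3}\leq c\|f\|_{H^{1/2}},\qquad\|f\|_{\LL^6}\leq c\|\nabla f\|,\qquad\|f\|_{\LL^\infty}\leq c\|f\|_{H^{7/4}},
\end{equation}
where $\nabla$ is the gradient in all variables. We also have
\begin{equation}\label{gn}
\|\nabla f\|_{\LL^4}^2\leq c\|f\|_{\LL^\infty}\|\nabla^2f\|.
\end{equation}
Indeed, let $\partial$ be a partial derivative and $h=(\partial f,\partial f)_j$. If $\partial$ does not act on $x_j$, then $h=-(f,\partial^2f)_j$ and \eqref{holder} applies. Otherwise, an integration by parts gives
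$$
\int h^2=-\re\int\big[(f,\partial f)_j\,\partial h+(f,\partial^2f)_j\,h\big]\leq3\|f\|_{\LL^\infty}\|h\|\|\partial^2f\|.
$$

Fix an even function $\eta\in C_0^\infty((-2,2))$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$. The letters $\lambda,\nu,\Lambda$ denote elements of $\{1,2,4,\dots\}$. On both $\R^3$ and $\R^{3N}$, let $P_{\leq\lambda}$ be the Fourier multiplier with symbol $\eta(|\xi|/\lambda)$. Set $P_{>\lambda}=1-P_{\leq\lambda}$, $P_1=P_{\leq1}$, and $P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$ for $\lambda\geq2$. If $\hat f$ is supported in $\{|\xi|\leq2\lambda\}$, Young's inequality in $x_j$ gives the Bernstein inequality
\begin{equation}\label{bernstein}
\|f\|_{\LL^\infty}\leq c\lambda^{3/r}\|f\|_{\LL^r}.
\end{equation}
Summing it over the dyadic pieces of a general $f$, we get
\begin{equation}\label{tail}
\|P_{>\Lambda}f\|_{\LL^\infty}\leq c\Lambda^{-1/2}\|\nabla^2f\|.
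\end{equation}
For $N=1$ all of these are the usual inequalities in $\R^3$. In that case we shall also apply \eqref{gn} and \eqref{tail} to functions $f\in L^6$ with $\nabla f\in H^1$.

Let $H_0=-\sum_j\kappa_j\Delta_{x_j}$. For $A,a\in H^1_{\rm df}$, the derivative of $H$ at $A$ in the direction $a$ is the symmetric operator
\begin{equation}\label{defW}
W_A(a)=\sum_{j=1}^N\Big(2\kappa_jq_j\,a(x_j)\cdot\big(p_j+q_jA(x_j)\big)+S_j\cdot\curl a(x_j)\Big).
\end{equation}
It follows from the definitions that
\begin{equation}\label{identities}
H(A)-H(A')=W_{(A+A')/2}(A-A'),\qquad (a,J(\psi,A))=(\psi,W_A(a)\psi).
\end{equation}

We begin with the estimates at a fixed time.

\begin{lemma}\label{fixed}
Let $A,a\in H^1_{\rm df}$ with $\|\nabla A\|\leq M$, and let $\psi\in H^2$. The operator $H(A)$ is self-adjoint with domain $H^2$. There is $\gamma=\gamma(M)\geq1$ such that, with constants depending on $M$,
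\begin{equation}\label{equiv}
\|(H(A)+\gamma)\psi\|\sim\|\psi\|_{H^2},\qquad(\psi,(H(A)+\gamma)\psi)\sim\|\psi\|_{H^1}^2,
\end{equation}
and $(H(A)+\gamma)^{-1}:H^{s-2}\to H^s$ has norm at most $c_M$ for $0\leq s\leq2$. Furthermore,
\begin{align}
\|W_A(a)\psi\|&\leq c_M\|\nabla a\|\|\psi\|_{H^2},\label{Wbound}\\
\|J(\psi,A)\|_{H^{k-1}}&\leq c_M\|\psi\|_{\LL^\infty}\|\psi\|_{H^k},\qquad k=1,2.\label{Jbound}
\end{align}
As functions of $(A,a,\psi)\in H^1_{\rm df}\times H^1_{\rm df}\times H^2$, both $W_A(a)\psi\in L^2$ and $J(\psi,A)\in H^1$ are Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Since $\dive A=0$,
\begin{equation}\label{expand}
H(A)-H_0=\sum_j\Big(2\kappa_jq_jA(x_j)\cdot p_j+\kappa_jq_j^2|A(x_j)|^2+S_j\cdot B(x_j)\Big)+V.
\end{equation}
By \eqref{hardy}, \eqref{holder}, and \eqref{sobolev}, if $\gamma$ is large then
\[
\begin{split}
\|(H(A)-H_0)\psi\|&\leq c\big(\|A\|_6\|\nabla\psi\|_{\LL^3}+\|A\|_6^2\|\psi\|_{\LL^6}+\|B\|\|\psi\|_{\LL^\infty}+\|\psi\|_{H^1}\big)\\
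&\leq c_M\|\psi\|_{H^{7/4}}\leq\tfrac12\|(H_0+\gamma)\psi\|.
\end{split}
\]
This gives self-adjointness by the Kato-Rellich theorem, the first part of \eqref{equiv}, and the bound for the inverse when $s=2$. The other values of $s$ follow by duality and interpolation. In the same way we get $|(\psi,(H(A)-H_0)\psi)|\leq\frac12(\psi,(H_0+\gamma)\psi)$, which completes \eqref{equiv}.

Next,
$$
\|W_A(a)\psi\|\leq c\big(\|a\|_6\|\nabla\psi\|_{\LL^3}+\|a\|_6\|A\|_6\|\psi\|_{\LL^6}+\|\nabla a\|\|\psi\|_{\LL^\infty}\big),
$$
which implies \eqref{Wbound}. By Leibniz's rule and H\"older's inequality,
\[
\begin{split}
\|J\|&\leq c\|\psi\|_{\LL^\infty}\big(\|\nabla\psi\|+\|A\|_6\|\psi\|_{\LL^3}\big),\\
\|\nabla J\|&\leq c\|\nabla\psi\|_{\LL^4}^2+c\|\psi\|_{\LL^\infty}\big(\|\nabla^2\psi\|+\|\nabla A\|\|\psi\|_{\LL^\infty}+\|A\|_6\|\nabla\psi\|_{\LL^3}\big).
\end{split}
\]
Thus \eqref{Jbound} follows from \eqref{sobolev} and \eqref{gn}. The same inequalities show that $W_A(a)\psi$ and $J$ are sums of bounded real-multilinear expressions, which proves the last assertion.
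\end{proof}

\begin{lemma}\label{propagator}
Let $I$ be a compact interval and $A\in C^1(I;H^1_{\rm df})$. There is a strongly continuous unitary propagator $U_A(t,s)$ on $L^2$ such that, for $\varphi\in H^2$, the function $\psi(t)=U_A(t,s)\varphi$ is the unique solution in $C(I;H^2)\cap C^1(I;L^2)$ of $i\psi_t=H(A)\psi$, $\psi(s)=\varphi$. The function $\Psi=(H(A)+\gamma)\psi$ satisfies
\begin{equation}\label{duhamel}
\Psi(t)=U_A(t,s)\Psi(s)+\int_s^tU_A(t,t')\big[W_A(A_t)\psi\big](t')\,dt'.
\end{equation}
In particular, $\|\psi\|_{L^\infty_IH^2}\leq c\|\varphi\|_{H^2}$, where $c$ depends only on upper bounds for $|I|$ and $\|A\|_{C^1(I;H^1)}$.
\end{lemma}

\begin{proof}
The operators $H(A(t))$ are self-adjoint with the common domain $H^2$. By \eqref{identities} and Lemma \ref{fixed}, they form a $C^1$ family of bounded operators from $H^2$ to $L^2$, with derivative $W_A(A_t)$. Under these two hypotheses, the first assertion is Kato's theorem \cite{Ka}; see also \cite[Chapter 5, Theorem 4.8]{Pa}.

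Let $\phi$ be another solution in the same class. Taking difference quotients and using the symmetry of $H=H(A)$, we find
\begin{equation}\label{pairing}
\frac d{dt}(\phi,H\psi)=(\phi_t,H\psi)+(H\phi,\psi_t)+(\phi,W_A(A_t)\psi)=(\phi,W_A(A_t)\psi).
\end{equation}
Since $(\phi,\psi)$ is constant and $\phi(t)$ is an arbitrary element of $H^2$, this proves \eqref{duhamel}. The last assertion follows from \eqref{equiv}, \eqref{Wbound}, and Gronwall's lemma.
\end{proof}

The next lemma is our version of the Strichartz estimate on short time intervals of \cite{BGT,CP,KK,KT}.

\begin{lemma}\label{short}
Let $I$ be a compact interval, and let $v\in C(I;H^2)\cap C^1(I;L^2)$ solve $iv_t=H_0v+F$. Then, for every $0<\tau\leq|I|$,
\begin{equation}\label{shortest}
\|v\|_{L^2_I\LL^6}\leq c\Big(\tau^{-1/2}\|v\|_{L^2_IL^2}+\tau^{1/2}\|F\|_{L^2_IL^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The endpoint estimate of Keel and Tao \cite{KeT} states that
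$$
\|e^{it\Delta}f\|_{L^2(\R;L^6(\R^3))}\leq c\|f\|.
$$
The group $e^{-itH_0}$ is the product of $e^{it\kappa_j\Delta_{x_j}}$ and a unitary group in the other variables, and the latter does not change $(f,f)_j$. Hence Minkowski's inequality gives $\|e^{-itH_0}f\|_{L^2(\R;\LL^6)}\leq c\|f\|$.

Divide $I$ into intervals $I_k$ with $\tau\leq|I_k|\leq2\tau$, and let $t_k$ minimize $\|v(t)\|$ on $I_k$. By Duhamel's formula starting at $t_k$ and Minkowski's inequality,
$$
\|v\|_{L^2_{I_k}\LL^6}\leq c\big(\|v(t_k)\|+\|F\|_{L^1_{I_k}L^2}\big)\leq c\Big(\tau^{-1/2}\|v\|_{L^2_{I_k}L^2}+\tau^{1/2}\|F\|_{L^2_{I_k}L^2}\Big).
$$
We square and sum in $k$.
\end{proof}

Let $\Omega=(-\Delta)^{1/2}$ on $\R^3$. The $L^2_tL^\infty_x$ estimate for waves of finite energy is false \cite{KM}. The following substitute is due to Joly, M\'etivier, and Rauch \cite{JMR}. We include a proof because the power of the logarithm matters here.

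\begin{lemma}\label{wave}
If $|I|\leq1$ and $\Lambda\geq2$, then
$$
\|P_{\leq\Lambda}e^{-it\Omega/\alpha}\Omega^{-1}f\|_{L^2_IL^\infty}\leq c(\log\Lambda)^{1/2}\|f\|.
$$
\end{lemma}

\begin{proof}
By duality, it suffices to bound
$$
Q=\Big\|\int_Ie^{it\Omega/\alpha}\Omega^{-1}P_{\leq\Lambda}g(t)\,dt\Big\|^2
$$
by $c\log\Lambda\,\|g\|_{L^2_IL^1}^2$. Splitting $g$ into real and imaginary parts, we may assume that $g$ is real. Expanding the square and taking the real part, we obtain
$$
Q=\int_I\int_I\Big(g(s),\mathcal K\big(\tfrac{t-s}\alpha,\cdot\big)\ast g(t)\Big)\,ds\,dt,
$$
where $\mathcal K(t,\cdot)$ is the kernel of $\cos(t\Omega)\Omega^{-2}P_{\leq\Lambda}^2$. In polar coordinates,
$$
\mathcal K(t,x)=c\int_{-1}^1\Lambda\,h\big(\Lambda(t+|x|z)\big)\,dz,\qquad h(s)=\int_0^\infty\cos(rs)\,\eta(r)^2\,dr.
$$
Since $\eta$ is even, $h$ is a Schwartz function. In particular $|\mathcal K|\leq c\Lambda$. If $|x|\geq|t|/2$, then $|\mathcal K|\leq c\|h\|_1/|x|\leq c/|t|$. If $|x|\leq|t|/2$, then $\big|t+|x|z\big|\geq|t|/2$, and again $|\mathcal K|\leq c/|t|$. Therefore
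$$
\int_{|t|\leq1/\alpha}\|\mathcal K(t,\cdot)\|_\infty\,dt\leq c\log\Lambda,
$$
and Young's inequality in time concludes the proof.
\end{proof}

We now turn to the nonlinear problem. Let $u=(\psi,A,A_t)$ be a solution of \eqref{mp} which is continuous with values in $\X$ on some time interval. The equations then show that $\psi$ and $A_t$ are $C^1$ with values in $L^2$. Assume that on this interval
\begin{equation}\label{M}
\|\psi(t)\|_{H^1}+\|\nabla A(t)\|+\|A_t(t)\|\leq M.
\end{equation}
From here to the end of Lemma \ref{energylemma}, constants may depend on $M$, and $\gamma=\gamma(M)$.

The complex vector field $w=A+i\alpha\Omega^{-1}A_t$ satisfies $|A|\leq|w|$, $\|\nabla w\|\leq c$, and
\begin{equation}\label{halfwave}
w_t=-i\alpha^{-1}\Omega w-4\pi i\alpha\,\Omega^{-1}\PP J.
\end{equation}
With $\Psi=(H(A)+\gamma)\psi$, we define
\begin{gather*}
X(t)=\Big(e^2+\|\Psi\|^2+\frac1{8\pi}\big(\|\nabla A_t\|^2+\alpha^{-2}\|\nabla^2A\|^2\big)\Big)^{1/2},\\
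m(t)=\|\psi\|_{\LL^\infty}+\|w\|_\infty,\qquad n(t)=\|\nabla\psi\|_{\LL^4}.
\end{gather*}
These functions are continuous, and $\log X\geq1$. By \eqref{equiv},
\begin{equation}\label{Xequiv}
X\sim1+\|\psi\|_{H^2}+\|\nabla^2w\|,\qquad X+\|A\|\sim1+\|u\|_\X.
\end{equation}
Finally, put $F=(H(A)-H_0)\psi$. We estimate the first term of \eqref{expand} by $c\|A\|_\infty\|\nabla\psi\|$, and the others as in Lemma \ref{fixed}. This gives
\begin{equation}\label{Fbound}
\|F(t)\|\leq c(1+m(t)).
\end{equation}

The following proposition is the central estimate of the paper.

\begin{proposition}\label{principal}
Let $L\geq1$ and let $I$ be a compact interval of length $1/L$. Suppose that \eqref{M} holds on $I$, and that $X(t)\leq R\leq e^L$ for $t\in I$. Then
\begin{equation}\label{mn}
\|m\|_{L^2(I)}\leq cL^{1/2},\qquad\|m\|_{L^1(I)}\leq c,\qquad\|n\|_{L^2(I)}\leq cR^{3/8},
\end{equation}
where $c$ is independent of $L$ and $R$.
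\end{proposition}

\begin{proof}
Set $y=\|\psi\|_{L^2_I\LL^\infty}$ and $z=\|w\|_{L^2_IL^\infty}$. Both are finite. Choose $\Lambda$ with $e^{2L}\leq\Lambda<2e^{2L}$. By \eqref{tail} and \eqref{Xequiv},
\begin{equation}\label{tails}
\|P_{>\Lambda}\psi(t)\|_{\LL^\infty}+\|P_{>\Lambda}w(t)\|_\infty\leq c,\qquad t\in I.
\end{equation}
By \eqref{Jbound} with $k=1$, we have $\|J\|_{L^1_IL^2}\leq cL^{-1/2}y$. We apply Lemma \ref{wave} and Minkowski's inequality to Duhamel's formula for \eqref{halfwave}, and obtain
\begin{equation}\label{zbound}
z\leq c+cL^{1/2}\big(1+\|J\|_{L^1_IL^2}\big)\leq c\big(L^{1/2}+y\big).
\end{equation}
Together with \eqref{Fbound}, this yields
\begin{equation}\label{FL2}
\|F\|_{L^2_IL^2}\leq c\big(L^{1/2}+y\big).
\end{equation}

Let $0<\theta\leq1$. We apply Lemma \ref{short} to $P_\lambda\psi$ with
$$
\tau=\frac\theta{L\lambda}\leq|I|,
$$
and then \eqref{bernstein} with $r=6$. The result is
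$$
\|P_\lambda\psi\|_{L^2_I\LL^\infty}\leq c\Big((L/\theta)^{1/2}\lambda\|P_\lambda\psi\|_{L^2_IL^2}+(\theta/L)^{1/2}\|P_\lambda F\|_{L^2_IL^2}\Big).
$$
There are at most $cL$ values $\lambda\leq\Lambda$, and $\|\psi\|_{L^2_IH^1}\leq ML^{-1/2}$. By the Cauchy-Schwarz inequality, \eqref{tails}, and \eqref{FL2},
\[
\begin{split}
y&\leq c+cL^{1/2}\Big((L/\theta)^{1/2}\|\psi\|_{L^2_IH^1}+(\theta/L)^{1/2}\|F\|_{L^2_IL^2}\Big)\\
&\leq c\,\theta^{-1/2}L^{1/2}+c\,\theta^{1/2}y,
\end{split}
\]
where $c$ is independent of $\theta$, $L$, and $R$. We fix $\theta$ so that $c\theta^{1/2}\leq1/2$ and conclude that $y\leq cL^{1/2}$. In view of \eqref{zbound}, this proves the first inequality in \eqref{mn}. The second follows because $|I|=1/L$.

For the third, note that \eqref{FL2} now gives $\|F\|_{L^2_IL^2}\leq cL^{1/2}$. Let $\beta_\lambda=\min\{1,R/\lambda\}$, so that $\|\nabla P_\lambda\psi\|_{L^\infty_IL^2}\leq c\beta_\lambda$. Lemma \ref{short}, applied to $\nabla P_\lambda\psi$ with $\tau=\beta_\lambda/(L\lambda)$, gives
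$$
\|\nabla P_\lambda\psi\|_{L^2_I\LL^6}\leq c\big(\tau^{-1/2}L^{-1/2}\beta_\lambda+\tau^{1/2}\lambda L^{1/2}\big)\leq c(\lambda\beta_\lambda)^{1/2}.
$$
Since $\|f\|_{\LL^4}\leq\|f\|^{1/4}\|f\|_{\LL^6}^{3/4}$ and $|I|\leq1$, we deduce that
\[
\begin{split}
\|n\|_{L^2(I)}&\leq\sum_\lambda\|\nabla P_\lambda\psi\|_{L^{8/3}_I\LL^4}\leq c\sum_\lambda\beta_\lambda^{1/4}(\lambda\beta_\lambda)^{3/8}\\
&\leq c\sum_{\lambda\leq R}\lambda^{3/8}+cR^{3/8}\sum_{\lambda>R}(R/\lambda)^{1/4}\leq cR^{3/8}.\qedhere
\end{split}
\]
\end{proof}

We next show that $m$ and $n$ control the growth of $X$.

\begin{lemma}\label{energylemma}
Under \eqref{M}, the function $X$ is $C^1$ and
\begin{equation}\label{en1}
|X'|\leq c(1+m)X.
\end{equation}
If in addition $\kappa_j=1$ whenever $S_j\neq0$, then
\begin{equation}\label{en2}
|X'|\leq c\big(1+m^2+n^2+(mX)^{1/2}n\big).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{duhamel}, the unitarity of $U_A$, and the energy identity for the wave equation, whose source is continuous with values in $H^1$. Since $(\nabla A_t,\nabla\PP J)=(B_t,\curl J)$, we get
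\begin{equation}\label{Xprime}
2XX'=2\re(\Psi,W_A(A_t)\psi)-(B_t,\curl J).
\end{equation}
Separate the orbital and spin parts by writing
$$
W_A(A_t)=W^o+\sum_jS_j\cdot B_t(x_j),\qquad J=J^o+\sum_j\curl s_j,\qquad s_j=(\psi,S_j\psi)_j.
$$
We have $\alpha A_t=\Omega\im w$. Hence the boundedness of the Riesz transforms in $L^4$ and \eqref{gn} give
\begin{equation}\label{L4}
\|A_t\|_4^2\leq c\|\nabla w\|_4^2\leq cmX,\qquad n^2\leq cmX.
\end{equation}
The $L^2$ norm of $(A_t\cdot A)(x_j)\psi$ is at most $\|A_t\|_6\|A\|_6\|\psi\|_{\LL^6}\leq cX$. It is also at most $\|A_t\|\|A\|_\infty\|\psi\|_{\LL^\infty}\leq cm^2$. Thus
\begin{equation}\label{Wo}
\|W^o\psi\|\leq c(mX)^{1/2}n+c\min\{X,m^2\}.
\end{equation}
Moreover, $\|S_j\cdot B_t(x_j)\psi\|\leq cmX$, and $\|\curl J\|\leq cmX$ by \eqref{Jbound}. With \eqref{Xprime}--\eqref{Wo}, this proves \eqref{en1}.

We pass to \eqref{en2}. If $\partial_k$ and $\partial_l$ are derivatives in components of $x_j$, then
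$$
\partial_k\im(\psi,\partial_l\psi)_j-\partial_l\im(\psi,\partial_k\psi)_j=2\im(\partial_k\psi,\partial_l\psi)_j.
$$
Also, $\|\curl(A(\psi,\psi)_j)\|\leq c(\|B\|+\|\nabla\psi\|)m^2$. Therefore $\|\curl J^o\|\leq c(n^2+m^2)$. By this bound and \eqref{Wo}, the contribution of the orbital parts to \eqref{Xprime} is at most $cX(m^2+n^2+(mX)^{1/2}n)$.

Now fix $j$ with $S_j\neq0$, and write $\Sigma=S_j\cdot B_t(x_j)$. Since $\dive B_t=0$,
$$
-(B_t,\curl\curl s_j)=(B_t,\Delta s_j)=2\re(\Delta_{x_j}\psi,\Sigma\psi)+2(\nabla_{x_j}\psi,\Sigma\nabla_{x_j}\psi).
$$
The contribution of the $j$-th spin to \eqref{Xprime} is thus
\begin{equation}\label{spin}
2\re(\Psi+\Delta_{x_j}\psi,\Sigma\psi)+2(\nabla_{x_j}\psi,\Sigma\nabla_{x_j}\psi).
\end{equation}
Because $\kappa_j=1$, the Laplacian in $x_j$ cancels:
$$
\Psi+\Delta_{x_j}\psi=-\sum_{k\neq j}\kappa_k\Delta_{x_k}\psi+F+\gamma\psi.
$$
For $k\neq j$ the matrix $\Sigma$ does not depend on $x_k$, so that
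$$
(-\Delta_{x_k}\psi,\Sigma\psi)=(\nabla_{x_k}\psi,\Sigma\nabla_{x_k}\psi).
$$
For every $k$, including $k=j$, the integral on the right is bounded by $c\|B_t\|n^2\leq cXn^2$. Finally, \eqref{Fbound} gives $|(F+\gamma\psi,\Sigma\psi)|\leq c(1+m)mX$. Hence \eqref{spin} is bounded by $cX(1+m^2+n^2)$, and \eqref{en2} follows.
\end{proof}

The last result of this section serves to compare two solutions. For vector fields on $[0,T]\times\R^3$ we set
$$
\|a\|_Y=\|a\|_{L^\infty_TH^{1/2}}+\|a_t\|_{L^\infty_TH^{-1/2}}.
$$

\begin{lemma}\label{trilinear}
Let $0<T\leq1$. Let $A,\tilde A,a\in C^1([0,T];H^1_{\rm df})$ and $\psi,\phi\in C([0,T];H^2)\cap C^1([0,T];L^2)$. Assume that the norms of $A$, $\tilde A$, and $\psi$ in these spaces are at most $R$, and put $f=i\phi_t-H(A)\phi$. Then
\begin{equation}\label{tri1}
\|W_{\tilde A}(a)\psi\|_{L^\infty_TH^{-1}}\leq c_R\|a\|_Y,
\end{equation}
and, for $0\leq t\leq T$,
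\begin{equation}\label{tri2}
\Big|\int_0^t(\phi,W_{\tilde A}(a)\psi)\,dt'\Big|\leq c_RT^{1/2}\|a\|_Y\big(\|\phi\|_{L^\infty_TL^2}+\|f\|_{L^\infty_TH^{-1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Given $\nu\geq8$, we isolate the part of the spin term in which the field has the high frequency:
$$
G=\sum_j\sum_{\lambda>\nu}S_j\cdot(\curl P_\lambda a)(x_j)\,P_{\leq\lambda/8}\psi.
$$
By \eqref{holder}, \eqref{sobolev}, and \eqref{bernstein}, the remainder satisfies
\begin{equation}\label{remainder}
\begin{split}
\|W_{\tilde A}(a)\psi-G\|&\leq c\|a\|_3\big(\|\nabla\psi\|_{\LL^6}+\|\tilde A\|_6\|\psi\|_{\LL^\infty}\big)+c\|\nabla P_{\leq\nu}a\|\|\psi\|_{\LL^\infty}\\
&\quad+c\sum_{\lambda>\nu}\lambda^{5/2}\|P_\lambda a\|\|P_{>\lambda/8}\psi\|\\
&\leq c_R\,\nu^{1/2}\|a\|_{H^{1/2}}.
\end{split}
\end{equation}
In the last step we used the Cauchy-Schwarz inequality and $\sum_{\lambda>\nu}\lambda^4\|P_{>\lambda/8}\psi\|^2\leq c\|\psi\|_{H^2}^2$.

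The term of index $\lambda$ in $G$ has Fourier support in $\{\lambda/4\leq|\xi|\leq9\lambda/4\}$. Moreover, $\|P_{\leq\lambda/8}\psi\|_{\LL^\infty}\leq cR$ and $\|P_{\leq\lambda/8}\psi_t\|_{\LL^\infty}\leq c\lambda^{3/2}R$. By almost orthogonality,
\begin{equation}\label{Gbounds}
\begin{split}
\|G\|_{H^{-1}}^2&\leq c_R\sum_{\lambda>\nu}\|P_\lambda a\|^2\leq c_R\,\nu^{-1}\|a\|_Y^2,\\
\|G_t\|_{H^{-2}}^2&\leq c_R\sum_{\lambda>\nu}\big(\lambda^{-2}\|P_\lambda a_t\|^2+\lambda\|P_\lambda a\|^2\big)\leq c_R\|a\|_Y^2.
\end{split}
\end{equation}
Taking $\nu=8$ in \eqref{remainder} and \eqref{Gbounds}, we get \eqref{tri1}.

The same computation shows that the bilinear map $(a,\psi)\mapsto G$ is bounded from $H^1\times H^2$ to $L^2$, and from $H^{1/2}\times L^2$ to $H^{-2}$. Thus $G\in C([0,T];L^2)\cap C^1([0,T];H^{-2})$. Let $\gamma=\gamma(R)$. The resolvent $(H(A(t))+\gamma)^{-1}$ is a $C^1$ family of operators from $L^2$ to $H^2$, with $C^1$ norm at most $c_R$. By duality, the same is true from $H^{-2}$ to $L^2$. Hence $g=(H(A)+\gamma)^{-1}G$ belongs to $C([0,T];H^2)\cap C^1([0,T];L^2)$. By Lemma \ref{fixed} and \eqref{Gbounds},
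$$
\|g\|_{L^\infty_TH^1}\leq c_R\,\nu^{-1/2}\|a\|_Y,\qquad\|g_t\|_{L^\infty_TL^2}\leq c_R\|a\|_Y.
$$
Now we write
$$
(\phi,G)=((H(A)+\gamma)\phi,g)=\frac d{dt}(i\phi,g)-(i\phi,g_t)+(\gamma\phi-f,g).
$$
Integrating this identity and using \eqref{remainder}, we bound the left-hand side of \eqref{tri2} by
$$
c_R\big(\nu^{-1/2}+T\nu^{1/2}\big)\|a\|_Y\big(\|\phi\|_{L^\infty_TL^2}+\|f\|_{L^\infty_TH^{-1}}\big).
$$
The choice $8/T\leq\nu<16/T$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{proofth1}

The proof has three parts. We first estimate differences in a weak norm, which gives uniqueness. We then construct a local solution by iteration, and continue it by means of Proposition \ref{principal}. The last part treats the dependence on the data.

\subsection{Uniqueness}

We state the difference estimate in a form that also applies to the iteration scheme.

\begin{lemma}\label{difference}
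Let $0<T\leq1$. Let $A,A'\in C^1([0,T];H^1_{\rm df})$ and $\psi,\psi'\in C([0,T];H^2)$ have norms at most $R$, and assume that $i\psi_t=H(A)\psi$ and $i\psi'_t=H(A')\psi'$. Let $v\in C([0,T];H^2_{\rm df})\cap C^1([0,T];H^1_{\rm df})$ solve
$$
v_{tt}-\alpha^{-2}\Delta v=-4\pi\,\PP\big(J(\psi,A)-J(\psi',A')\big).
$$
Then, with $\phi=\psi-\psi'$ and $a=A-A'$,
\begin{align}
\|\phi\|_{L^\infty_TL^2}&\leq2\|\phi(0)\|+c_R\|a\|_Y,\label{diff1}\\
\|v\|_Y&\leq c\big(\|v(0)\|_{H^{1/2}}+\|v_t(0)\|_{H^{-1/2}}\big)+c_RT^{1/2}\big(\|\phi(0)\|+\|a\|_Y\big).\label{diff2}
\end{align}
\end{lemma}

\begin{proof}
The equations give $\|\psi_t\|+\|\psi'_t\|\leq c_R$, so Lemma \ref{trilinear} is available. By \eqref{identities},
$$
f:=i\phi_t-H(A)\phi=W_{(A+A')/2}(a)\psi',
$$
and \eqref{tri1} gives $\|f\|_{L^\infty_TH^{-1}}\leq c_R\|a\|_Y$. Since $\frac d{dt}\|\phi\|^2=2\im(\phi,f)$, estimate \eqref{tri2} yields
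$$
\|\phi\|_{L^\infty_TL^2}^2\leq\|\phi(0)\|^2+c_R\|a\|_Y\big(\|\phi\|_{L^\infty_TL^2}+\|a\|_Y\big).
$$
This implies \eqref{diff1}.

We prove \eqref{diff2} by duality. Fix $t\in[0,T]$. Let $b$ solve $b_{tt}=\alpha^{-2}\Delta b$, with data at time $t$ which belong to $H^2_{\rm df}\times H^1_{\rm df}$ and have norm at most one in $H^{1/2}\times H^{-1/2}$. Then $\|b\|_Y\leq c$ and
$$
\frac d{dt}\big[(v_t,b)-(v,b_t)\big]=-4\pi\big(b,J(\psi,A)-J(\psi',A')\big).
$$
By \eqref{identities} and the symmetry of $W_A(b)$,
$$
\big(b,J(\psi,A)-J(\psi',A')\big)=\re\big(\phi,W_A(b)(\psi+\psi')\big)+\sum_j2\kappa_jq_j^2\big(\psi',(a\cdot b)(x_j)\psi'\big).
$$
The sum is bounded by $c\|a\|\|b\|\|\psi'\|_{\LL^\infty}^2\leq c_R\|a\|_Y$. By \eqref{tri2} and \eqref{diff1}, the integral over $[0,t]$ of the first term is bounded by $c_RT^{1/2}(\|\phi(0)\|+\|a\|_Y)$. Taking the supremum over $b$ and $t$, we obtain \eqref{diff2}.
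\end{proof}

Suppose that two solutions of \eqref{mp}, continuous with values in $\X$, agree at some time. We apply Lemma \ref{difference} from that time, with $v=a$. If $c_RT^{1/2}<1$, then \eqref{diff2} gives $a=0$ and \eqref{diff1} gives $\phi=0$. Thus the set of times at which the solutions agree is open. It is also closed, and uniqueness follows.

\subsection{Existence}

\begin{lemma}\label{local}
For each $r>0$ there is $T=T(r)\in(0,1]$ with the following property. If $\|u_0\|_\X\leq r$, then \eqref{mp} has a solution $u\in C([0,T];\X)$, and its norm is at most $c_r$.
\end{lemma}

\begin{proof}
For $T\leq1$, a solution of $v_{tt}-\alpha^{-2}\Delta v=h$ with data in $H^2\times H^1$ and $h\in L^1_TH^1$ satisfies $(v,v_t)\in C([0,T];H^2\times H^1)$ and
\begin{equation}\label{linwave}
\|(v,v_t)\|_{L^\infty_T(H^2\times H^1)}\leq c_0\big(\|(v,v_t)(0)\|_{H^2\times H^1}+\|h\|_{L^1_TH^1}\big).
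\end{equation}
Let $\mathcal B$ be the set of $A\in C([0,T];H^2_{\rm df})\cap C^1([0,T];H^1_{\rm df})$ with initial data $(A_0,A_1)$ and
$$
\|(A,A_t)\|_{L^\infty_T(H^2\times H^1)}\leq c_0r+1.
$$
This set contains the free wave with these data. For $A\in\mathcal B$, put $\psi=U_A(t,0)\psi_0$, and let $\Phi(A)$ solve the wave equation with data $(A_0,A_1)$ and source $-4\pi\PP J(\psi,A)$. Lemmas \ref{propagator} and \ref{fixed} give
$$
\|\psi\|_{L^\infty_TH^2}+\|J(\psi,A)\|_{L^\infty_TH^1}\leq c_r.
$$
If $T=T(r)$ is small, then \eqref{linwave} shows that $\Phi(\mathcal B)\subset\mathcal B$, and \eqref{diff2} shows that
\begin{equation}\label{contraction}
\|\Phi(A)-\Phi(A')\|_Y\leq\tfrac12\|A-A'\|_Y,\qquad A,A'\in\mathcal B.
\end{equation}
Thus the iterates $A^{l+1}=\Phi(A^l)$ converge in the norm of $Y$ to some $A$.

The sources of the iterates are bounded in $L^\infty_TH^1$. Hence $A$ solves a wave equation with data $(A_0,A_1)$ and source in $L^\infty_TH^1$, and so $(A,A_t)\in C([0,T];H^2_{\rm df}\times H^1_{\rm df})$. By weak lower semicontinuity of the norm, $A\in\mathcal B$. Now \eqref{contraction} gives $\Phi(A)=A$, and $(U_A(t,0)\psi_0,A,A_t)$ is the required solution.
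\end{proof}

Lemma \ref{local} and uniqueness provide a maximal solution on an interval $(T_-,T_+)$. If $T_+<\infty$, then $\|u(t)\|_\X\to\infty$ as $t\uparrow T_+$. The norm $\|\psi\|$ is conserved because $U_A$ is unitary. By \eqref{pairing}, \eqref{identities}, and the wave equation,
$$
\frac d{dt}(\psi,H(A)\psi)=(A_t,J)=-\frac1{8\pi}\frac d{dt}\big(\|A_t\|^2+\alpha^{-2}\|B\|^2\big),
$$
so $E$ is conserved as well.

\begin{lemma}\label{continuation}
Suppose that $\|B(t)\|\leq M_0$ on $[0,T_+)$. Then \eqref{M} holds on $[0,T_+)$, with $M$ depending only on upper bounds for $M_0$, $E$, and $\|\psi_0\|$. Moreover, $T_+=\infty$.
\end{lemma}

\begin{proof}
By \eqref{equiv} and the conservation laws,
$$
\|\psi\|_{H^1}^2+\|A_t\|^2\leq c_{M_0}\big(E+\gamma(M_0)\|\psi_0\|^2\big).
$$
This proves the first assertion.

Let $\ell(t)=\max_{[0,t]}\log X$. Given $0\leq s<t<T_+$, set
$$
L=\ell(t)+\frac1{t-s},\qquad R=e^{\ell(t)}.
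$$
Since $L(t-s)\geq1$, the interval $[s,t]$ is the union of at most $2L(t-s)$ intervals of length $1/L$, possibly overlapping. Proposition \ref{principal} applies to each of them. By \eqref{en1},
$$
\ell(t)\leq\ell(s)+c\int_s^t(1+m)\,dt'\leq\ell(s)+c_1L(t-s)=\ell(s)+c_1+c_1(t-s)\ell(t),
$$
where $c_1$ depends only on $M$ and the parameters.

Assume that $T_+<\infty$, and choose $s$ with $c_1(T_+-s)\leq1/2$. Then $\ell(t)\leq2\ell(s)+2c_1$ for $s<t<T_+$. In addition, $\|A(t)\|\leq\|A_0\|+Mt$. By \eqref{Xequiv}, the norm $\|u(t)\|_\X$ stays bounded as $t\uparrow T_+$, which is a contradiction.
\end{proof}

This establishes the existence statement and the blow-up criterion of Theorem \ref{th1}.

\subsection{Continuous Dependence}

Let $u_0^l\to u_0$ in $\X$, and let $r$ bound the norms of these data. We first work on $[0,T]$, where $T=T(r)$ is given by Lemma \ref{local} and is reduced, if necessary, so that $c_RT^{1/2}\leq1/2$ in \eqref{diff2}. The solutions $u^l$ are bounded in $C([0,T];\X)$, and \eqref{diff2} gives $\|A^l-A\|_Y\to0$. By interpolation,
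\begin{equation}\label{AH1}
A^l\to A\quad\text{in }C([0,T];H^1).
\end{equation}

For $\varphi\in H^2$, Duhamel's formula, \eqref{identities}, \eqref{Wbound}, and Lemma \ref{propagator} yield
$$
\|(U_{A^l}(t,s)-U_A(t,s))\varphi\|\leq c_r\|A^l-A\|_{L^\infty_TH^1}\|\varphi\|_{H^2}.
$$
The propagators are unitary and $H^2$ is dense in $L^2$. Therefore the left-hand side tends to zero uniformly for $s,t\in[0,T]$ and for $\varphi$ in any compact subset of $L^2$. We use this for the compact set formed by $\Psi(0)$ and the values of $W_A(A_t)\psi$ on $[0,T]$.

Let $\delta_l(t)=\|u^l(t)-u(t)\|_\X$. We subtract the identities \eqref{duhamel} for $u^l$ and $u$, written with the same $\gamma$. By the Lipschitz property in Lemma \ref{fixed},
$$
\|\Psi^l(t)-\Psi(t)\|\leq o(1)+c_r\int_0^t\delta_l\,dt',
$$
where $o(1)$ tends to zero as $l\to\infty$, uniformly in $t$. By \eqref{equiv}, \eqref{identities}, \eqref{Wbound}, and \eqref{AH1},
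$$
\|\psi^l(t)-\psi(t)\|_{H^2}\leq c_r\|\Psi^l(t)-\Psi(t)\|+o(1).
$$
For the fields we use \eqref{linwave} and the Lipschitz property of $J$. Altogether,
$$
\delta_l(t)\leq o(1)+c_r\int_0^t\delta_l\,dt',
$$
and Gronwall's lemma shows that $u^l\to u$ in $C([0,T];\X)$.

On a compact subinterval of $(T_-,T_+)$ the solution $u$ is bounded in $\X$. Since the time step depends only on such a bound, finitely many repetitions of the argument cover the subinterval. Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}\label{proofth2}

By Lemma \ref{continuation}, global existence reduces to a bound for the magnetic energy. The next lemma supplies it.

\begin{lemma}\label{magnetic}
In each case of Theorem \ref{th2}, $\sup_{[0,T_+)}\|B(t)\|$ is bounded in terms of the parameters and an upper bound for $E$.
\end{lemma}

\begin{proof}
In case (i), $H(A)$ commutes with the permutations of the electrons. By the uniqueness in Lemma \ref{propagator}, $\psi(t)$ remains antisymmetric. Choose $\beta>\alpha$ for which the infimum in \eqref{alphac} is a finite number $E_\beta$. Then
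$$
\frac1{8\pi}\big(\alpha^{-2}-\beta^{-2}\big)\|B(t)\|^2\leq E-E_\beta,
$$
as required.

For the other two cases, let $\delta=\|\nabla|\psi|\|$. We recall the diamagnetic inequality
$$
\big|\nabla_{x_j}|\psi|\big|\leq|(p_j+q_jA(x_j))\psi|.
$$
We apply \eqref{hardy} and \eqref{sobolev} to $|\psi|$. Since $\|\psi\|=1$, this gives $|(\psi,V\psi)|\leq c(1+\delta)$ and $\|\psi\|_{\LL^4}^2\leq c\delta^{3/2}$. Hence
\begin{equation}\label{lower}
(\psi,H(A)\psi)\geq\big(\min_j\kappa_j\big)\delta^2-c\sum_j|S_j|\,\|B\|\,\delta^{3/2}-c(1+\delta),
\end{equation}
where $c$ does not depend on $\alpha$. In case (ii), the right-hand side is bounded from below by a constant, and so $\|B(t)\|^2\leq8\pi\alpha^2(E+c)$.

In case (iii), \eqref{lower} and Young's inequality give $(\psi,H(A)\psi)\geq-c_2(1+\|B\|^4)$, with $c_2>0$ independent of $\alpha$. The continuous function $\rho(t)=\alpha^2\|B(t)\|^2$ therefore satisfies
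\begin{equation}\label{barrier}
\frac{\rho(t)}{8\pi}-c_2\rho(t)^2\leq\alpha^4E+c_2\alpha^4\leq\varepsilon+c_2\varepsilon^4.
\end{equation}
Let $\rho_*=(16\pi c_2)^{-1}$, and fix $\varepsilon>0$ so that $\varepsilon^2<\rho_*$ and $\varepsilon+c_2\varepsilon^4<\rho_*/(16\pi)$. Then $\rho(0)<\rho_*$, while \eqref{barrier} excludes the value $\rho(t)=\rho_*$. Thus $\rho(t)<\rho_*$ on $[0,T_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemmas \ref{magnetic} and \ref{continuation}, $T_+=\infty$ and \eqref{M} holds for all $t\geq0$. By \eqref{equiv}, the energy, and hence $M$, is bounded in terms of $\|\psi_0\|_{H^1}+\|\nabla A_0\|+\|A_1\|$. It remains to prove \eqref{growth}.

In all three cases $\kappa_j=1$ whenever $S_j\neq0$, so \eqref{en2} holds. Fix $t\geq1$ and put
$$
R=\max_{[0,t]}X,\qquad L=\log R\geq1.
$$
Let $I\subset[0,t]$ be a compact interval of length $1/L$. By \eqref{en2}, the Cauchy-Schwarz inequality, and Proposition \ref{principal},
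\[
\begin{split}
\int_I|X'|\,dt'&\leq c\Big(1+\|m\|_{L^2(I)}^2+\|n\|_{L^2(I)}^2+R^{1/2}\|m\|_{L^1(I)}^{1/2}\|n\|_{L^2(I)}\Big)\\
&\leq c\big(1+\log R+R^{3/4}+R^{7/8}\big)\leq cR^{7/8}.
\end{split}
\]
The interval $[0,t]$ is the union of at most $2Lt$ such intervals. By Young's inequality,
$$
R\leq X(0)+ctR^{7/8}\log R\leq X(0)+ctR^{8/9}\leq X(0)+\tfrac12R+ct^9.
$$
It follows that $X(t)\leq2X(0)+c(1+t)^9$ for every $t\geq0$. Combining this with $\|A(t)\|\leq\|A_0\|+Mt$ and \eqref{Xequiv}, we obtain \eqref{growth} for $t\geq0$. Negative times are treated in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and D. Tataru, Global wellposedness in the energy space for the Maxwell-Schr\"odinger system, {\em Comm. Math. Phys.} 288, 145--198, 2009.

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger evolution equations, {\em Nonlinear Anal.} 4, 677--681, 1980.

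\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, {\em Amer. J. Math.} 126, 569--605, 2004.

\bibitem{CP} A. Cunha and A. Pastor, The IVP for the Benjamin-Ono-Zakharov-Kuznetsov equation in low regularity Sobolev spaces, arXiv:1601.02803, 2016.

\bibitem{FLL} J. Fr\"ohlich, E. H. Lieb, and M. Loss, Stability of Coulomb systems with magnetic fields I. The one-electron atom, {\em Comm. Math. Phys.} 104, 251--270, 1986.

\bibitem{GNS} Y. Guo, K. Nakamitsu, and W. Strauss, Global finite-energy solutions of the Maxwell-Schr\"odinger system, {\em Comm. Math. Phys.} 170, 181--196, 1995.

\bibitem{JMR} J.-L. Joly, G. M\'etivier, and J. Rauch, Global solutions to Maxwell equations in a ferromagnetic medium, {\em Ann. Henri Poincar\'e} 1, 307--340, 2000.

\bibitem{Ka} T. Kato, Integration of the equation of evolution in a Banach space, {\em J. Math. Soc. Japan} 5, 208--234, 1953.

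\bibitem{KeT} M. Keel and T. Tao, Endpoint Strichartz estimates, {\em Amer. J. Math.} 120, 955--980, 1998.

\bibitem{KK} C. E. Kenig and K. D. Koenig, On the local well-posedness of the Benjamin-Ono and modified Benjamin-Ono equations, {\em Math. Res. Lett.} 10, 879--895, 2003.

\bibitem{Ki} T. F. Kieffer, Time global finite-energy weak solutions to the many-body Maxwell-Pauli equations, {\em Comm. Math. Phys.} 377, 1131--1162, 2020.

\bibitem{KM} S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, {\em Comm. Pure Appl. Math.} 46, 1221--1268, 1993.

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$, {\em Int. Math. Res. Not.} 2003, 1449--1464, 2003.

\bibitem{LLS} E. H. Lieb, M. Loss, and J. P. Solovej, Stability of matter in magnetic fields, {\em Phys. Rev. Lett.} 75, 985--989, 1995.

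\bibitem{LY} M. Loss and H.-T. Yau, Stability of Coulomb systems with magnetic fields III. Zero energy bound states of the Pauli operator, {\em Comm. Math. Phys.} 104, 283--290, 1986.

\bibitem{NT} K. Nakamitsu and M. Tsutsumi, The Cauchy problem for the coupled Maxwell-Schr\"odinger equations, {\em J. Math. Phys.} 27, 211--216, 1986.

\bibitem{NW1} M. Nakamura and T. Wada, Local well-posedness for the Maxwell-Schr\"odinger equation, {\em Math. Ann.} 332, 565--604, 2005.

\bibitem{NW2} M. Nakamura and T. Wada, Global existence and uniqueness of solutions to the Maxwell-Schr\"odinger equations, {\em Comm. Math. Phys.} 276, 315--339, 2007.

\bibitem{Pa} A. Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations, Springer-Verlag, New York, 1983.

\bibitem{Pe} K. Petersen, Existence of a unique local solution to the many-body Maxwell-Schr\"odinger initial value problem, preprint, 2014.

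\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, {\em Comm. Pure Appl. Math.} 38, 685--696, 1985.

\end{thebibliography}
\end{document}
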